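\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\def\CC{\mathbf{C}}

\begin{document}
\title{The constituents of plethysms of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Schur modules occur in $S^d(S^k\CC^n)$ for $d,k\ge Cn$, where $C$ is an absolute constant: $S_\lambda\CC^n$ occurs if and only if its stable multiplicity is non zero. In particular it occurs whenever $\lambda_2>\binom n2$. This threshold is exact, and the range of $d$ and $k$ is optimal up to the value of $C$.
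\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$. Decomposing the plethysm $S^d(S^kV)$ into Schur modules amounts to counting the concomitants of degree $d$ of a form of degree $k$ in $n$ variables (see \cite[I.8]{mcd} for background). No positive rule is known for the multiplicities. Even deciding whether a given $S_\lambda V$ occurs is NP-hard in general \cite{fi}.

The best known sufficient condition was conjectured by Weintraub \cite{we}: for $k$ even, all even partitions of $dk$ with at most $d$ parts occur. It was proved by B\"urgisser, Christandl and Ikenmeyer \cite{bci}, and then by Manivel and Micha\l ek \cite{mm}, who wrote down explicit highest weight vectors. Further families were constructed in \cite{bip}. Complete answers have been obtained in very small dimensions. They involve the \emph{tail} $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$ of $\lambda$. For $n=2$ and $d,k\ge 8$, Pak and Panova \cite{pp} showed that only the tail $(1)$ is missing; this is the strict unimodality of Gaussian polynomials. With the help of computers, D\"orfler, Ikenmeyer and Panova \cite{dip} settled the cases $(n,k)=(3,6)$ and $(4,7)$, where for large $d$ exactly $5$ and $18$ tails are missing.

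In another direction, if the tail is fixed and $d,k$ tend to infinity, the multiplicity of $S_\lambda V$ becomes constant \cite{ct,br,man,bp}. Its stable value is the multiplicity of $S_{\bar\lambda}W$ in
$$\Lambda=\Sym(S^2W\oplus S^3W\oplus S^4W\oplus\cdots),\qquad \dim W=n-1.$$
Sarkar \cite{sa} recently proved that this value is reached for $k\ge\lambda_2$ and $d\ge\lfloor(|\bar\lambda|+\lambda_2)/2\rfloor$. This covers only tails with at most about $2d$ boxes, whereas a tail can have as many as $dk(1-1/n)$.

We show that the \emph{vanishing} of the multiplicity stabilizes in a range that depends only on the number of rows. More precisely, there is an absolute constant $C$ such that for $d,k\ge Cn$ and every partition $\lambda$ of $dk$ with at most $n$ parts,
$$S_\lambda V\subset S^d(S^kV)\quad\Longleftrightarrow\quad S_{\bar\lambda}W\subset\Lambda .$$
Moreover both conditions hold as soon as $\lambda_2>\binom n2$ (Theorem \ref{main}). So in each dimension only finitely many tails are missing, and they do not depend on $d$ and $k$. The number $\binom n2$ cannot be lowered, and the statement fails for $d<n$ and for $k<n$.

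One consequence is that in this range $S^d(S^kV)$ and $S^k(S^dV)$ have the same constituents. Thus Hermite reciprocity holds in every dimension if multiplicities are ignored. We do not compare the multiplicities themselves, which is the subject of Foulkes' conjecture. Our constant $C$ is effective but large, and we have not tried to optimize it.

Section 2 concerns the algebra $\Lambda$. In 2.1 we lift its highest weight vectors to $S^d(S^kV)$, in 2.2 we give rules for combining its constituents, and in 2.3 we obtain the threshold $\binom n2$. Section 3 contains the proof of the theorem. Large tails are treated in 3.1--3.4. As in \cite{mm}, we construct a highest weight vector in a tensor power and prove that it survives symmetrization. There, evenness makes all contributions positive. Here we give the vector a factor that vanishes on every rearrangement of a chosen configuration of points except one. Small tails are treated in 3.5 and 3.6, where we show that if they occur in $\Lambda$ at all, they occur in degree $O(n)$. We conclude in 3.7.

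\section{Highest weight vectors in the stable plethysm}

\subsection{Lifting highest weight vectors}
Let $\mu$ be a finite multiset of integers $\ge2$. We call its members \emph{blocks} and their values \emph{sizes}. If $\mu$ has $c_s$ blocks of size $s$, we let
$$H^\mu=\bigotimes_s S^{c_s}(S^sW).$$
Then $\Lambda=\bigoplus_\mu H^\mu$. The multiplicity of $S_\alpha W$ in $H^\mu$ does not depend on $\dim W$ once $S_\alpha W\neq 0$, so we enlarge $W$ when convenient.

\begin{df}[Types, admissible partitions]
A finite sequence $v$ of non negative integers has type $\mu$ if $S_\alpha W\subset H^\mu$, where $\alpha$ is the decreasing rearrangement of $v$. A partition is admissible if it has at least one type.
\end{df}

The first part of the next lemma is standard. The second uses a version in several variables of the protomorphs of classical invariant theory.

\begin{lem}\label{lift}
Let $\lambda$ be a partition of $dk$ with at most $n$ parts.
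\begin{enumerate}
\item If $S_\lambda V\subset S^d(S^kV)$, then $\bar\lambda$ has a type whose sizes are at most $k$.
\item If $\bar\lambda$ has a type with at most $d/3$ blocks, all of size at most $k$, then $S_\lambda V\subset S^d(S^kV)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=\CC x\oplus W$, and let $N$ be the group of automorphisms of $V$ that fix $x$ and act trivially on $V/\CC x$. Then $S_\lambda V\subset S^d(S^kV)$ if and only if $S_{\bar\lambda}W\subset S^d(S^kV)^N$. For $w\in W$ let $m_j(w)=x^{k-j}w^j\in S^kV$, and let $m_0=x^k$.

View $S^d(S^kV)$ as a space of functions on the dual of $S^kV$. A point where $m_0\ne0$ can be rescaled and then moved by $N$ into the affine subspace $m_0=1$, $m_1=0$. So restriction to this subspace embeds the $GL(W)$-module $S^d(S^kV)^N$ into $\Lambda_k=\Sym(S^2W\oplus\cdots\oplus S^kW)$. This proves (1).

For $2\le s\le k$, let $p_s(w)\in S^3(S^kV)$ be the image of
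$$(w_1x_2-x_1w_2)^{s-1}(w_1x_3-x_1w_3)\,x_1^{k-s}x_2^{k-s+1}x_3^{k-1}\in (S^kV)^{\otimes3},$$
where subscripts indicate the tensor factor. It is $N$-invariant, and it equals $m_0^2m_s(w)$ plus a polynomial in the $m_j(w)$ with $j<s$. The assignment $w^s\mapsto p_s(w)$ defines a $GL(W)$-equivariant algebra morphism $\Lambda_k\to\Sym(S^kV)^N$, which is injective because of this triangular form. If $\mu$ has $r$ blocks, it maps $H^\mu$ into $S^{3r}(S^kV)$. Multiplying by $m_0^{d-3r}$ gives (2).
\end{proof}

\subsection{Combining types}
We add sequences entrywise, without reordering them. A sequence is \emph{even} if all its entries are.

\begin{lem}\label{rules}
Let $v$ have type $\mu$ and let $v'$ have type $\mu'$.
\begin{enumerate}
\item[(a)] If $\mu$ and $\mu'$ have no size in common, then $v+v'$ has type $\mu\cup\mu'$.
\item[(b)] The same holds if $v,v'$ have disjoint supports and all sizes in $\mu,\mu'$ are even.
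\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] A partition that dominates a partition $\nu$ with distinct parts $\ge 2$ has type $\nu$.
\item[(d)] An even sequence with $r$ non zero entries has type $(2,\ldots,2)$. It also has a type with at most $2r$ blocks, all of size $\equiv2\pmod 4$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a) we have $H^{\mu\cup\mu'}=H^\mu\otimes H^{\mu'}$. Now apply the PRV theorem of Kumar and Mathieu \cite{ku,mat}: for any permutation $\pi$, the decreasing rearrangement of $\alpha+\pi\beta$ is the highest weight of a constituent of $S_\alpha W\otimes S_\beta W$.

For (b) we use the duality exploited in \cite{mm}. If all sizes are even, then $S_\alpha W\subset H^\mu$ if and only if $S_{\alpha^*}W\subset\bigotimes_sS^{c_s}(\wedge^sW)$, where $\alpha^*$ is the conjugate partition \cite[I.8, Ex. 1]{mcd}. In the polynomial ring $\Sym(\bigoplus_s\wedge^sW)$ a product of highest weight vectors is non zero. Since $\alpha^*+\beta^*=(\alpha\cup\beta)^*$, we get (b).

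Statement (c) is Young's rule. A single entry $m$ has every type whose sizes add up to $m$, so (d) follows from (b).
\end{proof}

\subsection{A long first row makes a partition admissible}

\begin{prop}\label{threshold}
A partition $\alpha$ with at most $h$ parts and $\alpha_1>\binom{h+1}2$ is admissible. On the other hand, every type of a hook $(m,1^{h-1})$ has at least $h$ distinct sizes. So this hook is not admissible for $m\le\binom{h+1}2$.
\end{prop}

\begin{proof}
For the first claim we may suppose that $\alpha$ has exactly $h\ge 2$ parts.

Suppose first that $\alpha_2\le h+1$. Let $X=|\alpha|-h(h+3)/2$ and $Y=\sum_{i\ge2}(\alpha_i-1)$. Then $Y\le X$ and $Y\le h(h-1)$. With $q=\lfloor X/h\rfloor$ we get $Y/(h-1)\le Y/h+1<q+2$. Let $\nu$ be the partition of $|\alpha|$ into $h$ distinct parts whose last $h-1$ parts are $q+h,\ldots,q+2$. For $1\le j<h$, the last $j$ parts of $\alpha$ add up to at most $j+jY/(h-1)<j(q+3)$, hence to at most
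$$jq+3j-1\le jq+j(j+3)/2 .$$
The right hand side is the sum of the last $j$ parts of $\nu$. So $\alpha$ dominates $\nu$, and rule (c) applies.

Now suppose that $\alpha_2\ge h+2$. By (a) and (d), it suffices to subtract an even sequence from $\alpha$ so that the result $v$ has a type without blocks of size $2$. Let $o\le h-2$ be the number of odd parts among $\alpha_3,\ldots,\alpha_h$. If $o=0$ and $\alpha_2$ is even, take $v=(\alpha_1)$. Otherwise let $q\in\{o+3,o+4\}$ have the parity of $\alpha_2$, and take for $v$ the appropriate rearrangement of $(\alpha_1,q,1^o)$. Let $\nu=(y,o+3,o+2,\ldots,3)$ have the same sum. From $\alpha_1>\binom{o+3}2$ we get $y\ge o+4$. Also $q+o\le 3+\cdots+(o+3)$, so $(\alpha_1,q,1^o)$ dominates $\nu$. Thus $v$ has type $\nu$.

Finally, a non empty column is not admissible, by Pieri's rule. By Lemma \ref{lift}(1), the only hook in any $S^c(S^sW)$ is therefore the single row. A hook occurs in a tensor product of Schur modules only if all the factors are hooks. So if $(m,1^{h-1})$ has type $\mu$, it occurs in a tensor product of symmetric powers, one for each distinct size in $\mu$. There must be at least $h$ of these. Hence $m+h-1\ge2+\cdots+(h+1)$, that is, $m>\binom{h+1}2$.
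\end{proof}

\begin{exm}
For $h=2$ only partitions with $\alpha_1\le3$ need to be inspected. Those that are not admissible are $(1)$, $(1,1)$, $(2,1)$, $(3,1)$ and $(3,3)$. These are the five tails found in \cite{dip} for ternary sextics.
\end{exm}

\section{The constituents of $S^d(S^kV)$}

We can now state the main result.

\begin{thm}\label{main}
There is a positive integer $C$ with the following property. Let $\dim V=n\ge2$, let $d,k\ge Cn$, and let $\lambda$ be a partition of $dk$ with at most $n$ parts. Then $S_\lambda V$ occurs in $S^d(S^kV)$ if and only if $\bar\lambda$ is admissible. This is the case whenever $\lambda_2>\binom n2$, and also whenever $|\bar\lambda|\ge Cn^2$.
\end{thm}

The tails $(m,1^{n-2})$ show that this is sharp. For $m=\binom n2$ such a tail never occurs. For larger $m$ it is admissible, but it does not occur if $k<n$, by Lemma \ref{lift}(1) and Proposition \ref{threshold}. Nor does it occur if $d<n$, by Pieri's rule.

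The proof has three steps. First we treat partitions that are large compared with $d^2$. Then we multiply the resulting vectors to reach all tails with at least a constant times $n^2$ boxes. Last we lift the remaining admissible tails from $\Lambda$. All constants, including those implied by $O(\cdot)$, are absolute. We set $a=3600$. The first step is the following statement.

\begin{prop}\label{base}
There is a constant $B\ge 1$ with the following property. Let $d\ge an$ and $k\ge Bd$. Let $\lambda$ be a partition of $dk$ with at most $n$ parts, whose columns of height at least two contain at least $Bd^2$ boxes. Then $S_\lambda V\subset S^d(S^kV)$.
\end{prop}

\subsection{Selectors}
We view $(S^kV)^{\otimes d}$ as the space of polynomials in $d$ vector variables from $V^*=\CC^n$ that are homogeneous of degree $k$ in each. Let $[d]=\{1,\ldots,d\}$. For $I\subset[d]$ with $h\le n$ elements, the \emph{bracket} $[I]$ of \emph{height} $h$ is the determinant of the first $h$ coordinates of the variables indexed by $I$. A product of brackets whose heights are the column heights of $\lambda$ is a highest weight vector of weight $\lambda$.

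Let $u_1,\ldots,u_d$ be vectors in some $\CC^M$. For $X\subset[d]$, let $r(X)$ be the rank of $(u_i)_{i\in X}$, and call $X$ \emph{independent} if $r(X)=|X|$. Let $z=(z_1,\ldots,z_d)$ be the image of $(u_1,\ldots,u_d)$ under a general linear map $\CC^M\to\CC^n$. Then $[I](z)\ne0$ if and only if $I$ is independent. For $\sigma\in S_d$ we write $z^\sigma=(z_{\sigma(1)},\ldots,z_{\sigma(d)})$.

\begin{df}[Selector]
A selector is a linear combination $S$ of products of brackets, each product having one bracket for each member of a fixed set of columns of $\lambda$, of the same height as that column, such that:
\begin{itemize}
\item $S$ is homogeneous of degree at most $k/2$ in each variable;
\item $S(z)\ne0$, and $S(z^\sigma)=0$ whenever $z^\sigma\ne z$.
\end{itemize}
\end{df}

We denote by $h_1,h_2,\ldots$ the heights of the columns that $S$ does not use. Note that $\sum_jh_j\ge dk/2$.

\begin{lem}\label{complete}
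Suppose that there is a selector such that
\begin{equation}\label{hall}
k|X|\le\sum_j\min(h_j,r(X))\qquad\text{for all $X\subset[d]$ with $r(X)<n$.}
\end{equation}
Then $S_\lambda V\subset S^d(S^kV)$.
\end{lem}

\begin{proof}
We use the matroid partition theorem \cite{ef}: given matroids on a finite set $E$ with rank functions $r_j$, the set $E$ is a disjoint union of sets $I_j$, with $I_j$ independent in the $j$-th matroid, if and only if $|Y|\le\sum_jr_j(Y)$ for all $Y\subset E$.

Let $E$ consist of $k-\deg_iS$ copies of $u_i$ for each $i$, and let $r_j=\min(h_j,r)$. Then $|E|=\sum_jh_j$. This gives the required inequality for subsets of rank at least $n$, and \eqref{hall} gives it for the others. We obtain independent sets $I_j\subset[d]$, necessarily with $|I_j|=h_j$, that cover each $i$ exactly $k-\deg_iS$ times.

The product $F=S\prod_j[I_j]$ is a highest weight vector of weight $\lambda$ in $(S^kV)^{\otimes d}$. Its symmetrization is non zero, because
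$$\sum_{\sigma\in S_d}F(z^\sigma)=\#\{\sigma: z^\sigma=z\}\cdot F(z)\ne0.\qedhere$$
\end{proof}

Let $H=\lfloor\sqrt d/20\rfloor\ge3$. Call a column \emph{tall} if its height exceeds $H$, and \emph{short} if its height is between $2$ and $H$. We prove Proposition \ref{base} by constructing a selector either from tall columns or from short ones. In both cases its degree in each variable will be $O(d)$, with a constant independent of $B$. So the degree is at most $k/2$ once $B$ is large.

\subsection{A selector made of tall columns}
Suppose that the tall columns contain at least $B_1d^2$ boxes, where the constant $B_1$ is fixed below.

\medskip\noindent{\bf The configuration}.
Subdivide the six edges of the complete graph on four vertices into paths of lengths $1,2,3,4,5$ and $p\ge6$. The resulting graph $G$ has no non trivial automorphism. It has $28+2p$ vertices and edges in total, and we choose $p$ so that this number is $d$ or $d-1$. The $u_i$ are a basis vector $e_v$ for each vertex $v$, the vector $e_v+e_{v'}$ for each edge $vv'$, and if necessary one further basis vector.

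All pairs are independent. The only dependent triples are the sets $\{v,v',vv'\}$, which we call \emph{lines}. A vertex lies on two or three lines, an edge on one, and the extra element on none. A permutation of $[d]$ that maps independent triples to independent triples permutes the lines. It therefore induces an automorphism of $G$, and is the identity. So it suffices to cover all independent triples by independent sets $I$, and to take $S=\prod[I]$.

Call two elements \emph{neighbours} if the supports of their vectors meet. Each element has at most six neighbours, so
\begin{equation}\label{rank}
r(X)\ge|X|/7\qquad\text{for all }X\subset[d].
\end{equation}

\medskip\noindent{\bf Covering the triples}.
Colour $[d]$ with $b=259$ colours so that distinct elements at distance at most three in the neighbour graph have distinct colours. Given an integer $g\ge1$, cut the colour classes into \emph{groups} of at most $g$ elements, using at most $d/g+b$ groups.

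Let $X,Y,Z$ be groups, not necessarily distinct, and let $U$ be their union. A connected set of four elements has four colours, so the connected components of $U$ have at most three elements. Hence the lines contained in $U$ are disjoint, and a subset of $U$ is independent if it contains none of them. If $U$ contains no line, we take the set $U$ itself. Otherwise each of its lines has one element in each of $X,Y,Z$. We then take the following independent sets:
\begin{itemize}
\item the union of $Y$, $Z$ and the elements of $X$ that lie on no line of $U$;
\item for each line $\{\xi,\eta,\zeta\}$, with $\xi\in X$, $\eta\in Y$, $\zeta\in Z$, the set $(Y\cup Z\cup\{\xi\})\setminus\{\eta\}$;
\item the sets obtained in the same way after permuting $X,Y,Z$ cyclically.
\end{itemize}
They cover every independent triple in $X\times Y\times Z$. Indeed, some element of such a triple lies either on no line of $U$, or on a line of $U$ containing neither of the other two.

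There are fewer than $d$ lines, and each of them meets exactly three groups. Altogether we obtain at most $N(g)=3(d/g+b)^3+3d$ independent sets, with at most $3g$ elements each. Every element belongs to at most $3(d/g+b)^2+3d$ of them.

\medskip\noindent{\bf Choosing the columns}.
For $j\ge0$ with $2^jH<n$, let $g_j=\lfloor2^jH/3\rfloor\ge2^jH/6$. Then
$$\sum_j2^{j+1}H\,N(g_j)=O(d^3/H^2+nd)=O(d^2).$$
We fix $B_1$ so that this sum is always less than $B_1d^2$. Then for some $j$ there are at least $N(g_j)$ columns with height in $(2^jH,2^{j+1}H]$. Take $g=g_j$ and assign a different one of these columns to each of our sets.

Now enlarge each set, one element at a time, to an independent set whose cardinality is the height of its column. Only add elements that have so far been added fewer than $2B_1d$ times. This is possible: there are at most $B_1d^2$ additions in all, so at least $d/2$ elements are always allowed, and by \eqref{rank} they have rank at least $n$. Since $g\ge H/6$, each element ends up in $O(d)$ sets. The product of the corresponding brackets is a selector.

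It remains to check \eqref{hall}. If $r=r(X)<n$, then by \eqref{rank}
$$k|X|\le7kr\le\frac rn\cdot\frac{dk}2\le\frac rn\sum_jh_j\le\sum_j\min(h_j,r).$$

\subsection{A selector made of short columns}
Now suppose that the tall columns contain fewer than $B_1d^2$ boxes. If $B\ge B_1+9$, the short ones contain at least $9d^2$ boxes. We will use at most $8d^2$ of them.

Divide $[d]$ into \emph{classes}: $4H$ large classes, of cardinalities $H+1,\ldots,5H$, and singletons. The elements of the large classes are called \emph{anchors}; there are at most $20H^2\le d/20$ of them. Take one basis vector for each class, and let $u_i$ be the basis vector of the class of $i$. Thus a set is independent when its elements lie in distinct classes.

Our brackets will involve auxiliary anchors. An anchor is \emph{available} if it has so far served as an auxiliary fewer than $4d^2/H^2$ times. At any moment at most $2H^2$ anchors are unavailable, so at least $2H$ large classes contain an available anchor.

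\medskip\noindent{\bf Step A}.
For each $i\in[d]$ in turn, list the elements outside the class of $i$ and repeat the following until the list is empty. Take an unused short column, of height $h$. Remove from the list as many elements of distinct classes as possible, up to $h-1$. Add $i$ to them, and complete with available auxiliary anchors to an independent set $I$ with $h$ elements. The bracket $[I]$ will be a factor of $S$.

For a given $i$, the columns for which $h-1$ elements are removed contain at most $2d$ boxes. Each other column removes an element from every class still on the list. So there are at most $5H$ such columns, with at most $5H^2\le d$ boxes. Step A thus uses at most $3d^2$ boxes.

These brackets are non zero at $z$. Suppose that they are also non zero at $z^\sigma$. Any two elements of different classes appear in a common bracket, so their images under $\sigma$ lie in different classes. In other words $\sigma^{-1}$ maps each class into a class. Considering the large classes by decreasing cardinality, we see that $\sigma$ preserves each of them. Hence $z_{\sigma(p)}=z_p$ for every anchor $p$, and $\sigma$ permutes the singletons.

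\medskip\noindent{\bf Step B}.
For each singleton $i$ in turn, list the other singletons and repeat the following until the list is empty. Take two unused short columns, of heights $h\ge h'$. Choose $h+h'-1$ available auxiliary anchors from distinct classes, and split them into sets $I$ and $I'$ with $|I|=h$. For scalars $c_p$, the polynomial
$$R=\sum_{p\in I}c_p\,\big[(I\setminus\{p\})\cup\{i\}\big]\,\big[I'\cup\{p\}\big]$$
has degree one in each variable indexed by $I\cup I'\cup\{i\}$.

Give each anchor $p$ the value $z_p$. Then $R$ becomes a linear form in the first $h$ coordinates of the $i$-th variable. Every such form arises in this way, since $[I]$ and the $[I'\cup\{p\}]$ are non zero at $z$. Remove $h-1$ singletons from the list, or all of them if fewer remain. Choose the $c_p$ so that the linear form vanishes at $z_j$ for each removed $j$, but not at $z_i$. The polynomial $R$ will be a factor of $S$.

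Each such factor uses at most $2h\le4(h-1)$ boxes. So Step B uses at most $d(4d+2H)\le5d^2$ boxes.

\medskip
Let $S$ be the product of all the factors from both steps. Then $S(z)\neq 0$. If $S(z^\sigma)\ne0$, then $\sigma$ preserves the large classes by Step A and fixes the singletons by Step B, so $z^\sigma=z$. The degree of $S$ in each variable is at most $3d+4d^2/H^2+1=O(d)$. Thus $S$ is a selector.

We check \eqref{hall}. If $B\ge4B_1$, the unused columns of height at most $H$ contain at least $dk/2-B_1d^2\ge dk/4$ boxes. Therefore
$$\sum_j\min(h_j,r)\ge\frac{dk}4\min(1,r/H).$$
A set $X$ of rank $r<n$ satisfies both $|X|\le d/20+n\le d/4$ and $|X|\le5Hr\le dr/(4H)$. So \eqref{hall} holds, and Proposition \ref{base} is proved. \qed

\subsection{Large tails always occur}
A product of highest weight vectors in $\Sym(S^kV)$ is again a highest weight vector. As in \cite{pp,bip,dip}, this allows us to cut a partition into pieces. Let $B'=9a^2B$.

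\begin{prop}\label{large}
Let $d\ge an$ and $k\ge B'n$. Let $\lambda$ be a partition of $dk$ with at most $n$ parts, whose columns of height at least two contain at least $B'n^2$ boxes. Then $S^d(S^kV)$ contains a highest weight vector of weight $\lambda$, which is a product of highest weight vectors of degree at most $3an$.
\end{prop}

\begin{proof}
We use induction on $d$. For $d\le3an$, apply Proposition \ref{base}. Let $d>3an$. If $\lambda$ has at least $k$ columns of height one, remove $k$ of them, apply the induction hypothesis and multiply by $x^k$. So suppose that there are fewer than $k$ such columns.

Any list of columns with at least $nk$ boxes has a sublist with $jk$ boxes, for some $1\le j\le n$. Indeed, for $0\le i\le n$, the shortest initial segment with at least $ik$ boxes exceeds $ik$ by one of $0,\ldots,n-1$, and two of these $n+1$ excesses are equal.

Using this repeatedly, we divide the columns of $\lambda$ between two partitions, of sizes $d_1k$ and $d_2k$, with $an\le d_1\le(a+1)n$. Then $d_2\ge an$ as well. In each of them the columns of height at least two contain more than $(d_i-1)k\ge B'n^2$ boxes. Apply the induction hypothesis to both and multiply.
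\end{proof}

\subsection{Small tails: splitting and merging blocks}
For the remaining tails we need types to which Lemma \ref{lift}(2) applies.

\begin{prop}\label{small}
Let $\alpha$ be an admissible partition with at most $n$ parts and $|\alpha|\le B'n^2$. Then $\alpha$ has a type with $O(n)$ blocks, all of size $O(n)$.
\end{prop}

We may suppose that $t=|\alpha|>0$, and we set $L=30\sqrt t=O(n)$. Note that a type of $\alpha$ has at most $\sqrt{2t}$ distinct sizes.

\begin{lem}\label{fresh}
Let $F$ be a set of at most $\sqrt{2t}$ integers. Every integer $m$ with $L<m\le t$ is a sum of distinct integers from $[L/3,L]$ that do not belong to $F$.
\end{lem}

\begin{proof}
Start from the single summand $m$. As long as some summand $s$ exceeds $L$, replace it by $s'$ and $s-s'$, where $s/3\le s'<s/2$. There are at least $L/6-1\ge4\sqrt t$ choices for $s'$. We have to avoid $F$ and the current summands, of which there are at most $3t/L$. These are fewer than $2\sqrt t$ values, and each excludes at most one choice.
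\end{proof}

Since $S^{s+s'}W\subset S^sW\otimes S^{s'}W$, any block of size greater than $L$ in a type of $\alpha$ can be replaced by blocks of distinct unused sizes in $[L/3,L]$. Doing this for all such blocks in turn creates at most $3t/L=O(n)$ blocks. So to prove Proposition \ref{small}, it is enough to bound the number of blocks.

For a sequence $v$ and a real number $x\ge 0$, let $A_v(x)=\sum_i\min(v_i,x)$.

\begin{lem}\label{merge}
The partition $\alpha$ has a type with at most $A_\alpha(L)+\sqrt t$ blocks.
\end{lem}

\begin{proof}
View $\Lambda$ as a polynomial ring whose variables are the monomials of degree at least two in a basis $y_1,y_2,\ldots$ of $W$. Fix a copy $M\subset H^\mu$ of $S_\alpha W$. For a submultiset $\nu\subset\mu$, differentiation gives an equivariant map
$$(H^\nu)^*\otimes M\longrightarrow H^{\mu\setminus\nu}.$$
Let $D_\nu$ be its image. If $S_\rho W\subset D_\nu$, then $S_\alpha W\subset H^\nu\otimes S_\rho W$, and in particular $\rho_i\le\alpha_i$ for all $i$.

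We start from $\nu=\emptyset$ and $\rho=\alpha$. Suppose that $\rho$ has $h\ge1$ parts and that $\rho_h\le L$. Take a highest weight vector of weight $\rho$ in $D_\nu$, and one of its monomials. Differentiate the vector with respect to all the variables of this monomial that involve $y_h$, with their multiplicities. The result is a non zero weight vector that involves only $y_1,\ldots,y_{h-1}$. It lies in some $D_{\nu'}$, where $\nu'$ has at most $\rho_h\le\min(\alpha_h,L)$ more blocks than $\nu$. So $D_{\nu'}$ has a constituent $S_{\rho'}W$ with fewer than $h$ rows. Replace $(\nu,\rho)$ by $(\nu',\rho')$ and repeat.

When this stops, $\nu$ has at most $A_\alpha(L)$ blocks and all parts of $\rho$ exceed $L$. If $\rho$ is empty, $\alpha$ has type $\nu$. Otherwise Lemma \ref{fresh} gives a partition $\kappa$ of $|\rho|$ into distinct parts in $[L/3,L]$, none of which is a size in $\nu$. It has at most $\sqrt t$ parts and is dominated by $\rho$. Hence $S_\alpha W\subset H^\nu\otimes H^\kappa=H^{\nu\cup\kappa}$.
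\end{proof}

\subsection{Small tails: a direct construction}
Lemma \ref{merge} proves Proposition \ref{small} when $A_\alpha(L)=O(n)$. In the opposite case we construct a type from scratch. Even sequences are covered by Lemma \ref{rules}(d), so the task is to account for the odd entries. We do this with sets of monomials that are closed under raising operators, a familiar source of extremal constituents (compare \cite{pw}).

\begin{lem}[Combs]\label{comb}
Let $h\ge2$, $0\le m\le h^3/6$ and $e\ge0$ be integers. There is a sequence consisting of $h$ entries, its \emph{head}, followed by $m$ ones, its \emph{teeth}, that has a type with $h+m$ blocks of size $4+e$. Its first entry is at most $2h^2+e(h+m)$, and the other entries of the head are at most $2h^2$.
\end{lem}

\begin{proof}
We have $c=h+m\le\binom{h+2}3$. Take the $c$ lexicographically largest cubic monomials in $y_1,\ldots,y_h$, and multiply each by $y_1^e$. They span a subspace stable under the Borel subgroup, so their wedge product is a highest weight vector in $\wedge^c(S^{3+e}W)$. View it as an alternating polynomial in $c$ vector variables, and multiply it by the bracket of height $c$. The product is a highest weight vector in $S^c(S^{4+e}W)$. Its weight has the required form, since the total degree of $y_i$ in all the cubic monomials is $\binom{h+2}2\le2h^2-1$.
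\end{proof}

We call any rearrangement of this sequence an \emph{$(h,m,e)$-comb}.

\begin{lem}\label{finish}
Let $v$ be a sequence with even sum and $r$ non zero entries, and let $J$ be a set of positions. Let $v'$ have a type with $r'$ blocks, all of size $\equiv4\pmod8$. Suppose that the entries of $v-v'$ are even and non negative outside $J$, and at least $16|J|$ on $J$. Then $v$ has a type with at most $r'+3r$ blocks, all of even size.
\end{lem}

\begin{proof}
The sequence $v-v'$ has an even number $2p\le|J|$ of odd entries. Arrange them in pairs, and subtract $(32i-9,1)$ from the $i$-th pair. By rule (c) this sequence has type $(16i,16i-8)$. What remains is non negative and even, so by (d) it has a type with at most $2r$ blocks of sizes $\equiv2\pmod4$. No two of these types share a size, so rule (a) applies.
\end{proof}

\noindent{\it Proof of Proposition \ref{small}}.
Let $K=800$, and let $K'>K$ be a sufficiently large constant. We may suppose that $n$ is larger than any given constant, since every type of $\alpha$ has at most $B'n^2$ blocks. By Lemma \ref{merge}, we may also suppose that $A_\alpha(L)\ge(K'+3)n$.

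If $t$ is even let $v=\alpha$, and if $t$ is odd let $v=\alpha-(3,0,0,\ldots)$. Write $A=A_v$, so that $A(L)\ge K'n$. By rule (a), it suffices to find a type of $v$ with $O(n)$ blocks, all of even size. Let $P=n^{2/3}$.

\medskip\noindent{\bf First case: $A(P)\ge Kn$}.
For $h=4,8,16,\ldots$, say that a position $i$ has \emph{level} $h$ if
$$16h^2\le\min(v_i,P)<64h^2 .$$
Among the positions of level $h$, form as many disjoint \emph{teams} as possible, a team being a set of $h$ positions whose entries have the same parity. Fewer than $2h$ positions of level $h$ are left over. Only levels with $h^3\le n/64$ occur, so the positions outside the teams contribute at most $256n+\sum_h128h^3\le259n$ to $A(P)$. A team of level $h$ contributes at most $64h^3$. Hence
$$\sum_{\text{teams}}h^3/8\ \ge\ (K-259)n/512\ \ge\ n.$$

The entries of each team have an even sum, so the number of odd entries outside the teams is even. Distribute their positions among the teams, giving an even number $m\le h^3/8$ to each team of level $h$.

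Restrict $v$ to a team $J$ together with its $m$ positions. Let $v'$ be an $(h,m,0)$-comb with its head on $J$ and its teeth on these positions. Since $16h^2-2h^2\ge16h$, Lemma \ref{finish} gives the restriction a type with at most $4(h+m)$ blocks of even size. The entries of $v$ outside all these restrictions are even. By rules (b) and (d), $v$ has a type with at most $4n$ blocks of even size.

\medskip\noindent{\bf Second case: $A(P)<Kn$}.
Let $J=\{i: v_i\ge P\}$. Then $|J|\le Kn^{1/3}$, so $16|J|\le P/4$ for $n$ large. For all $x$ we have $A(x)\le Kn\max(1,x/P)$. Taking $x=L$ gives $L\ge(K'/K)P$, that is,
$$t\ge\Big(\frac{K'}{30K}\Big)^2n^{4/3}.$$
Let $h=3+\lfloor21n/\sqrt t\rfloor$. Then $hL\le(90\sqrt{B'}+630)n$. For $K'$ and $n$ large we get
\begin{equation}\label{est}
h\le n^{1/3}/4,\qquad A(34n)\le34Kn^{4/3}\le t/4,\qquad (K'-K)n-hL>256n.
\end{equation}

Let $m=\lfloor h^3/6\rfloor$ and $q=\lceil n/m\rceil$. Then $\max(h,h^3/8)\le m\le n$, $(q-1)m<n$ and $qm\le2n$. Divide the positions of the odd entries outside $J$ into $q$ batches, of cardinalities $m_0,\ldots,m_{q-1}\le m$. For each $j$ we will place an $(h,m_j,8j)$-comb with its teeth on the $j$-th batch and its head in $J$. Different heads may overlap.

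The first entry of each comb is at most $2h^2+16(q-1)m\le17n$. The other entries of all the heads add up to at most $2h^3q\le32n$. The first entries add up to at most
$$32n+16n(q-1)\le32n+128n^2/h^3\le32n+t/10<t/4 .$$
We place the combs one after the other, so that each $i\in J$ receives at most $v_i/2$ from first entries and at most $v_i/4$ from other entries.

Suppose that there were no room for a first entry. Then the first entries already placed would add up to at least
$$\sum_i\max(v_i/2-17n,0)=\frac12\Big(\sum_iv_i-A(34n)\Big)\ge t/4,$$
which is impossible.

Each of the other $h-1$ entries of a head is at most $2h^2\le P/8$. So it fits on any $i\in J$ that has so far received at most $v_i/8$ from such entries. Suppose that there were fewer than $h$ such positions. Then, by \eqref{est}, the entries of this kind already placed would add up to at least
$$\frac18\Big(\sum_{i\in J}\min(v_i,L)-hL\Big)\ge\frac18\big(A(L)-A(P)-hL\big)>32n,$$
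which is also impossible. So we find $h-1$ suitable positions other than that of the first entry.

Let $v'$ be the sum of the combs. They use the distinct sizes $4+8j$, so by rule (a), $v'$ has a type with at most $2mq\le4n$ blocks of sizes $\equiv4\pmod8$. The entries of $v-v'$ are even and non negative outside $J$, and at least $P/4\ge16|J|$ on $J$. Lemma \ref{finish} ends the proof. \qed

\subsection{End of the proof and consequences}
We prove Theorem \ref{main}, taking $C$ large enough. If $S_\lambda V$ occurs, then $\bar\lambda$ is admissible by Lemma \ref{lift}(1). If $|\bar\lambda|\ge B'n^2$, then $S_\lambda V$ occurs by Proposition \ref{large}. If $|\bar\lambda|<B'n^2$ and $\bar\lambda$ is admissible, it occurs by Proposition \ref{small} and Lemma \ref{lift}(2). Finally, $\bar\lambda$ is admissible when $\lambda_2>\binom n2$, by Proposition \ref{threshold}. \qed

\begin{cor}
Let $\dim V=n\ge2$ and $d,k\ge Cn$.
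\begin{enumerate}
\item If $d'k'=dk$ and $d',k'\ge Cn$, then $S^d(S^kV)$ and $S^{d'}(S^{k'}V)$ have the same irreducible constituents.
\item Forms of degree $k$ in $n$ variables have a non zero $SL_n$-invariant of degree $d$ if and only if $n$ divides $dk$.
\item Let $k$ be even, $\dim E\ge dk$, and let $\lambda$ be a partition of $dk$ with at most $n$ parts. Then $S_{\lambda^*}E$ occurs in $S^d(\wedge^kE)$ if and only if $\bar\lambda$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
The criterion of Theorem \ref{main} does not involve $d$ and $k$, which gives (1). The rectangle with $n$ rows and $dk$ boxes has a tail of size at least $dk/2\ge Cn^2$, which gives (2). Statement (3) follows from the duality used in Lemma \ref{rules}.
\end{proof}

The proof also bounds the degrees in which new weights can appear.

\begin{cor}
For $k\ge Cn$, the monoid of highest weights of $\Sym(S^kV)$ is generated by weights occurring in degrees at most $Cn$. Every weight in this monoid occurs in the coordinate ring of the closure of the set of sums of $Cn$ $k$-th powers of linear forms.
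\end{cor}

\begin{proof}
For $d\ge Cn$, the vectors given by Proposition \ref{large}, and those given by Proposition \ref{small} and Lemma \ref{lift}(2), are products of highest weight vectors of degree at most $Cn$. This proves the first claim. Since the $k$-th powers span the space of forms, polarization shows that no non zero homogeneous polynomial of degree at most $Cn$ vanishes on all sums of $Cn$ powers. The closure of these sums is irreducible, so no product of such polynomials vanishes on it.
\end{proof}

\end{document}
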